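\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DDr}{\Delta\mathrm{Dr}}
\newcommand{\TSpin}{\mathrm{TSpin}}
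\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\val}{val}

\title{Tropical spinors on six elements and the failure of serial exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the case $n=6$, left open by Rinc\'on, of the question whether the Wick relations are a tropical basis for the spinor variety. They are not, over any valued field: the $\Delta$-Dressian contains a cone of dimension $17$, while the tropical spinor variety has dimension $16$. We determine exactly which interior points of this cone are realizable. The same configuration shows that Gabow's serial exchange conjecture does not extend from matroids to even delta-matroids. We prove that it is the unique smallest counterexample, and that over a field a serial exchange can break down at its second step if and only if the characteristic is two.
\end{abstract}
\maketitle

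\section{Introduction}

Even delta-matroids record which principal minors of an alternating matrix are nonzero, much as matroids record which maximal minors of a rectangular matrix are nonzero \cite{Bouchet87,WenzelPf}. They are the type $D$ counterpart of matroids. The Grassmannian is replaced by the spinor variety and the Pl\"ucker relations by the Wick relations, and the symmetric exchange property continues to hold \cite{WenzelStrong}; see \cite{CDFS} for other types.

The tropical solutions of the Wick relations are the valuated delta-matroids of Dress and Wenzel \cite{DW}, and they form a space $\DDr(n)$ called the $\Delta$-Dressian. Rinc\'on \cite{Rincon} compared this space with the tropicalization of the spinor variety. Working in characteristic zero, he showed that the two agree for $n\le5$ and differ for $n\ge7$, and he left the case $n=6$ open. In type $A$ the corresponding spaces agree on six elements, and first differ on seven because of the Fano plane \cite{SS,HJJS}.

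A second question concerns repeated exchange. Gabow \cite{Gabow} asked whether two bases of a matroid can always be interchanged by single symmetric exchanges that move each element at most once. This is known for regular and for split matroids \cite{BMS,BS}, and in every matroid one can take at least the first two steps \cite{KZ}. Larson's counterexample to White's conjecture \cite{Larson} leaves Gabow's conjecture open. The question makes sense word for word for even delta-matroids.

In this paper we answer Rinc\'on's question, and the delta-matroid version of Gabow's, in the negative. Both answers come from the six-vertex triangulation of the real projective plane. Gabow's conjecture for matroids themselves is not decided here.

The configuration itself is classical. Its triangles form the regular two-graph on six points \cite{Seidel}. The associated binary delta-matroid is a twist of that of the five-spoked wheel, which is one of Bouchet's obstructions to circle graphs \cite{Bouchet94}. That it is representable only in characteristic two follows from the theory of regular delta-matroids \cite{Geelen,JK}, and this already yields a non-realizable vector, with infinite entries, in other characteristics. What we add on the tropical side is a cone of excess dimension and a realizability criterion valid over every valued field. The model for this is the cone attached to the Fano plane in \cite{HJJS}.

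\subsection{Summary of results}

Let $E=\Z/5\cup\{\infty\}$. Its twenty triples fall into two families of ten:
\[
\cP=\big\{\{\infty,i,i+1\},\ \{i,i+1,i+3\}\big\}_{i\in\Z/5},\qquad
\cN=\big\{\{\infty,i,i+2\},\ \{i,i+1,i+2\}\big\}_{i\in\Z/5}.
\]
Let $\cW$ consist of the six singletons, their complements, and the triples in $\cP$. Given numbers $h_\sigma\in[0,\infty]$ for $\sigma\in\cN$, define a function on the subsets of $E$ by
\[
w_h(S)=\begin{cases}0&\text{if }S\in\cW,\\ h_S&\text{if }S\in\cN,\\ \infty&\text{if $|S|$ is even.}\end{cases}
\]
Our main result is the following.

\begin{theoremA}
Every $w_h$ lies in $\DDr(6)$, and $\dim\DDr(6)\ge17$. Let $K$ be a valued field and suppose that all the $h_\sigma$ are positive. Then $w_h$ is realizable over $K$ if and only if the minimum of the eleven numbers
\[
\val(2),\qquad h_\sigma\quad(\sigma\in\cN)
\]
is attained at least twice. In particular, for $n\ge 6$ the Wick relations are not a tropical basis over any valued field.
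\end{theoremA}

The family $\cW$ is an even delta-matroid, and it is the first member of an infinite family for which serial exchange (Definition \ref{def:serial}) stops as early as it can.

\begin{theoremB}
For every $n\ge6$ with $n\equiv2\pmod4$ there is a binary even delta-matroid on $n$ elements with complementary feasible sets $X$ and $Y$ such that $(X,Y)$ has no serial exchange of length two, and no sequence of symmetric exchanges takes $(X,Y)$ to $(Y,X)$.
\end{theoremB}

This is sharp in two respects.
\begin{enumerate}
\item Up to twisting and relabelling, $\cW$ is the only obstruction to a complete serial exchange between feasible sets that differ in at most six elements (Proposition \ref{prop:unique}).
\item If an even delta-matroid is representable in some characteristic other than two, then any two feasible sets that differ in at least four elements have a serial exchange of length two (Theorem \ref{thm:twostep}).
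\end{enumerate}

\section{Preliminaries}

This section fixes terminology and collects the standard facts about Pfaffians that we need. Ground sets are finite and carry an arbitrary linear order. We write $\sd$ for symmetric difference, and $S+i$ and $S-i$ for adding and removing one element.

\subsection{Even delta-matroids}

\begin{definition}
An \emph{even delta-matroid} on $E$ is a nonempty family $\cF$ of subsets of $E$, called \emph{feasible}, such that for all $X,Y\in\cF$ and $i\in X\sd Y$ there is $j\in(X\sd Y)-i$ with
\[
X\sd\{i,j\}\in\cF\quad\text{and}\quad Y\sd\{i,j\}\in\cF.
\]
Passing from $(X,Y)$ to $(X\sd\{i,j\},Y\sd\{i,j\})$ is a \emph{symmetric exchange}.
\end{definition}

By \cite{WenzelStrong} this is equivalent to the usual definition. The \emph{twist} of $\cF$ by $T\subset E$ is $\{S\sd T:S\in\cF\}$, which is again an even delta-matroid.

\begin{definition}\label{def:serial}
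Let $X,Y\in\cF$. A set $T\subset X\sd Y$ is \emph{exchangeable} if $X\sd T$ and $Y\sd T$ are feasible. A \emph{serial exchange of length $k$} is a chain $T_1\subset\cdots\subset T_k$ of exchangeable sets with $|T_j|=2j$. It is \emph{complete} if $2k=|X\sd Y|$.
\end{definition}

When $\cF$ is the set of bases of a matroid, Gabow's conjecture asserts that a complete serial exchange always exists. These notions depend only on
\[
\cF_{X,Y}=\{T\subset X\sd Y: X\sd T\in\cF\}.
\]
This is an even delta-matroid on $X\sd Y$ in which the empty set and the ground set are feasible. A set is exchangeable exactly when it and its complement both lie in $\cF_{X,Y}$.

\subsection{Wick vectors}\label{sec:wick}

A \emph{Wick vector} over a field $K$ is a nonzero vector $(\xi_S)_{S\subset E}$, supported on sets of a single parity, that satisfies the \emph{Wick relations}
\begin{equation}\label{eq:wick}
\sum_{k=1}^m(-1)^k\,\xi_{R\sd\{i_k\}}\,\xi_{R'\sd\{i_k\}}=0,\qquad R\sd R'=\{i_1<\cdots<i_m\},
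\end{equation}
for all $R,R'\subset E$. We use the following classical facts \cite{WenzelPf,Knuth,Rincon}. If $A$ is an alternating matrix indexed by $E$, then its principal Pfaffians $\Pf A[S]$ form a Wick vector. For $|E|=n$, the Wick vectors of a given parity form, together with $0$, an irreducible variety of dimension $\binom n2+1$.

Three further properties are immediate from \eqref{eq:wick}.
\begin{enumerate}
\item Multiplying each $\xi_S$ by $\prod_{i\in S}t_i$, where $t_i\in K^\times$, gives a Wick vector.
\item The support of a Wick vector is an even delta-matroid: take $R=X\sd\{i\}$ and $R'=Y\sd\{i\}$. Such a delta-matroid is \emph{representable} over $K$, and \emph{binary} if $K=\F_2$.
\item The vector $S\mapsto\xi_{S\sd T}$ is a Wick vector, as is any nonzero restriction of $\xi$ to the subsets of a fixed subset of $E$. So representability passes to twists and to $\cF_{X,Y}$.
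\end{enumerate}

\subsection{Tropical Wick vectors}

A \emph{tropical Wick vector} is a function $w:2^E\to\R\cup\{\infty\}$, not identically $\infty$, such that for all $R\ne R'$ the minimum
\begin{equation}\label{eq:tropwick}
\min_{i\in R\sd R'}\big(w(R\sd\{i\})+w(R'\sd\{i\})\big)
\end{equation}
is infinite or is attained at least twice. For $|E|=n$ these form the \emph{$\Delta$-Dressian} $\DDr(n)$.

All valuations take values in $\R\cup\{\infty\}$, and they may be trivial. We call $w$ \emph{realizable} over a valued field $K$ if $w=\val(\xi)$ for a Wick vector $\xi$ over some valued extension of $K$. The realizable vectors form the tropical spinor variety $\TSpin_K(n)\subset\DDr(n)$, and the Wick relations are a \emph{tropical basis} when equality holds. By the structure theorem for tropical varieties \cite[\S3.3]{MS}, the space $\TSpin_K(n)$ has dimension $\binom n2+1$, which is $16$ for $n=6$. Our dimensions include the lineality space.

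\section{A cone in the $\Delta$-Dressian}

In this section and the next, $E=\Z/5\cup\{\infty\}$. We show here that the ten coordinates indexed by $\cN$ can be raised independently of one another.

\subsection{The six-vertex projective plane}

The \emph{link} of $v$ in a family of triples is the graph on $E-v$ whose edges are the pairs that complete $v$ to a triple of the family.

\begin{lemma}\label{lem:design}
The families $\cP$ and $\cN$ have the following properties.
\begin{enumerate}
\item Complementation in $E$ interchanges $\cP$ and $\cN$.
\item Every pair lies in exactly two triples of $\cP$.
\item Every four-element set contains exactly two triples of $\cP$.
\item Every link in $\cP$ is a five-cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
The complements of $\{\infty,i,i+1\}$ and $\{i,i+1,i+3\}$ are $\{i+2,i+3,i+4\}$ and $\{\infty,i+2,i+4\}$, which gives (1). By rotation it suffices to check (2) for the pairs $\{\infty,0\}$, $\{0,1\}$ and $\{0,2\}$. The elements completing them are, respectively, $1$ and $4$; $\infty$ and $3$; and $3$ and $4$.

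A pair lies in four triples, so by (2) it also lies in exactly two triples of $\cN$. Taking complements gives (3). Finally, (2) says that each link is a $2$-regular simple graph on five vertices, which gives (4).
\end{proof}

\subsection{The cone and its dimension}

\begin{proposition}\label{prop:cone}
For every $h\in[0,\infty]^{\cN}$, the function $w_h$ is a tropical Wick vector.
\end{proposition}

\begin{proof}
If $R$ or $R'$ has odd size, every term of \eqref{eq:tropwick} is infinite. Assume that both have even size, and put $Q=R\sd R'$. If $|Q|=2$, the two terms coincide. Since $w_h\ge0$, in the remaining cases it is enough to find two terms equal to $0$.

Suppose that $|Q|=6$. After interchanging $R$ and $R'$ we may assume $|R|\in\{0,2\}$. Then $R\sd\{i\}$ is a singleton for at least two values of $i$, and $R'\sd\{i\}$ is its complement. These terms are $0$.

Suppose that $|Q|=4$, and put $O=R\smallsetminus Q$. There are eight odd sets $S$ with $S\smallsetminus Q=O$, forming four pairs $\{S,S\sd Q\}$. Each pair contributes one term $w_h(S)+w_h(S\sd Q)$.
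\begin{itemize}
\item If $O=\varnothing$, the pairs consist of $\{i\}$ and $Q-i$, for $i\in Q$. Two terms are $0$ by Lemma \ref{lem:design}(3).
\item If $|O|=2$, the pairs consist of $O+i$ and $E-i$, for $i\in Q$. Two terms are $0$ by Lemma \ref{lem:design}(2).
\item If $O=\{v\}$, one pair consists of $\{v\}$ and $Q+v$, and it contributes $0$. By Lemma \ref{lem:design}(4) the link of $v$ induces a four-vertex path on $Q$. The perfect matching of this path gives a second pair contributing $0$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:dim}
We have $\dim\DDr(6)\ge17$.
\end{corollary}

\begin{proof}
Adding an affine function $S\mapsto c+\sum_{i\in S}a_i$ to $w$ shifts all terms of \eqref{eq:tropwick} equally. Thus $\DDr(6)$ contains all sums of an affine function and a vector $w_h$ with $h$ finite.

An affine function that vanishes on the singletons has $a_i=-c$ for all $i$. Its value on a five-element set is then $-4c$. So the seven-dimensional space of affine functions restricts injectively to $\cW$, where every $w_h$ vanishes. The sums therefore form a cone of dimension $7+10$.
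\end{proof}

\section{Realizability}

Corollary \ref{cor:dim} already shows that $\TSpin_K(6)\ne\DDr(6)$. We now find an equation that separates the two spaces, and show that nothing else obstructs realizability in the interior of our cone.

\subsection{A relation with eleven terms}

Let $\xi$ be a Wick vector with $\xi_{\{v\}}=1$ for all $v\in E$. For $a<b<c$ write $\xi[a,b,c]=\xi_{\{a,b,c\}}$, and extend this to all ordered triples by antisymmetry. For $i\in\Z/5$ put
\[
x_i=\xi[\infty,i,i+1],\qquad y_i=\xi[\infty,i,i+2],\qquad z_i=\xi[i,i+1,i+2].
\]
Up to sign, the $y_i$ and $z_i$ are the ten coordinates indexed by $\cN$.

\begin{lemma}\label{lem:eleven}
With this notation,
\begin{equation}\label{eq:eleven}
2x_0=\sum_{i=0}^4(-1)^i(y_i+z_i).
\end{equation}
\end{lemma}

\begin{proof}
The Wick relation for $R=\varnothing$ and $R'=\{a<b<c<d\}$ reads
\[
\xi[b,c,d]-\xi[a,c,d]+\xi[a,b,d]-\xi[a,b,c]=0.
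\]
The left side is antisymmetric in $a,b,c,d$, so the relation holds for every ordering. Taking $(a,b,c,d)=(\infty,i,i+1,i+2)$ gives $x_i+x_{i+1}=y_i+z_i$. The alternating sum of these five equations is \eqref{eq:eleven}.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:criterion}
Let $K$ be a valued field and $h\in(0,\infty]^{\cN}$. Then $w_h$ is realizable over $K$ if and only if the minimum of $\val(2)$ and the ten numbers $h_\sigma$ is attained at least twice.
\end{theorem}

\begin{proof}
Suppose that $w_h=\val(\xi)$. The coordinates $\xi_{\{v\}}$ are units, so by \S\ref{sec:wick}(1) we may rescale them to $1$ without changing any valuation. Since $\val(x_0)=0$, the eleven terms of \eqref{eq:eleven} have valuations $\val(2)$ and $h_\sigma$. Their minimum is therefore attained at least twice.

For the converse, extend $K$ so that it is algebraically closed with value group $\R$. The hypothesis gives $\val(2)\ge\min_\sigma h_\sigma>0$, so the residue field has characteristic two.

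Whenever the minimum of $r_1,\dots,r_N\in\R\cup\{\infty\}$ is attained twice, there are elements $t_j\in K$ with $\val(t_j)=r_j$ and $\sum t_j=0$. This is trivial if the minimum is infinite. Otherwise, say $r_1=r_2$ is the minimum, and choose $t_3,\dots,t_N$ with the required valuations. The residue field is infinite, so we can choose $t_2$ such that both $t_2$ and $t_2+\dots+t_N$ have valuation $r_2$. Then put $t_1=-(t_2+\dots+t_N)$.

It follows that there are a unit $x_0$ and elements $y_i,z_i$ that satisfy \eqref{eq:eleven} and have
\[
\val(y_i)=h_{\{\infty,i,i+2\}},\qquad \val(z_i)=h_{\{i,i+1,i+2\}}.
\]
(If $2=0$ in $K$, take $x_0=1$.) Define $x_{i+1}=y_i+z_i-x_i$ for $0\le i\le3$. Equation \eqref{eq:eleven} says that the same formula holds for $i=4$, with $x_5=x_0$. All the $x_i$ have the same nonzero residue $\bar x$.

Adjoin to $E$ a new first element $*$, and let $A$ be the alternating matrix on $E+*$ with
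\[
A_{*v}=1\quad(v\in E),\qquad A_{\infty i}=0,\quad A_{i,i+1}=x_i,\quad A_{i,i+2}=y_i\quad(i\in\Z/5).
\]
By \S\ref{sec:wick}, the formula $\xi_S=\Pf A[S+*]$ defines a Wick vector on $E$, supported on odd sets. It has $\xi_{\{v\}}=1$ and $\xi[a,b,c]=A_{ab}+A_{bc}+A_{ca}$. Hence
\begin{align*}
\xi[\infty,i,i+1]&=x_i, & \xi[i,i+1,i+3]&=x_i+y_{i+1}+y_{i+3},\\
\xi[\infty,i,i+2]&=y_i, & \xi[i,i+1,i+2]&=x_i+x_{i+1}-y_i=z_i.
\end{align*}
The coordinates in the first row are units, and those in the second have valuations $h_\sigma$.

It remains to show that $\xi_S$ is a unit when $|S|=5$. The nonzero entries of the reduction of $A$ are the edges of a graph in which $*$ is joined to all of $E$ and $\Z/5$ carries a five-cycle. Signs disappear in the residue field, so the residue of $\xi_S$ is $\bar x^2$ times the number of perfect matchings of this graph on $S+*$. If $S=\Z/5$, there are five, one for each partner of $*$. If $\infty\in S$, then $\infty$ must be matched with $*$, and the remaining path has one perfect matching. Both numbers are odd, so $\val(\xi)=w_h$.
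\end{proof}

\begin{example}
Take the $h_\sigma$ to be $1,2,\dots,10$ in any order. Then $w_h$ is finite on all odd sets, and it is realizable if and only if $\val(2)=1$. So it is realizable over $\mathbb{Q}_2$ with its usual valuation, but over no field of Puiseux series, of any characteristic.
\end{example}

The next statement completes the proof of Theorem A.

\begin{corollary}
For every valued field $K$ and every $n\ge6$ we have $\TSpin_K(n)\ne\DDr(n)$.
\end{corollary}

\begin{proof}
For $n=6$, choose the $h_\sigma$ positive, distinct, and different from $\val(2)$. For $n>6$, enlarge the ground set and extend $w_h$ by $\infty$ on all sets not contained in $E$. A term of \eqref{eq:tropwick} can then be finite only if $R,R'\subset E$, so the extension is a tropical Wick vector. A realization of it would restrict to a realization of $w_h$.
\end{proof}

\section{Serial exchange}

In $\cW$ all singletons and their complements are feasible, but no triple is feasible together with its complement. We show that this pattern occurs on arbitrarily large ground sets, and that it blocks serial exchange. We then prove the two sharpness statements from the introduction.

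\subsection{An infinite family of counterexamples}

Let $\one$ denote the all-ones vector and $J$ the all-ones matrix.

\begin{lemma}\label{lem:matrix}
For every $m\ge1$ there is an alternating matrix $A$ of size $4m+1$ over $\F_2$ with $A\one=0$ and $A^2+A=I+J$.
\end{lemma}

\begin{proof}
For $m=1$ take the adjacency matrix $A_1$ of the five-cycle, whose square over $\F_2$ is the adjacency matrix of the complementary five-cycle.

In general, $\F_2^{4m+1}$ is the orthogonal direct sum of $\langle\one\rangle$ and the space $U_m$ of vectors of even weight. The dot product on $U_m$ is alternating and nondegenerate. The matrix $I+J$ acts as the identity on $U_m$ and kills $\one$. Symplectic spaces of equal dimension are isometric, so $U_m$ is an orthogonal sum of $m$ copies of $U_1$.

Now $A_1$ preserves $U_1$. Let $A$ act as $A_1$ on each copy and as zero on $\one$. Then $A^2+A=I+J$. Moreover $u\cdot Au=0$ for every $u$, since this holds on each orthogonal summand. So $A$ is alternating.
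\end{proof}

\begin{proof}[Proof of Theorem B]
Write $n=4m+2$, take $A$ from Lemma \ref{lem:matrix}, and let $E$ consist of its index set and one further element $\infty$. The alternating matrix $A'=A+I+J$ differs from $A$ in every off-diagonal entry. Put
\[
M=\begin{pmatrix}0&\one^T\\ \one&A\end{pmatrix},\qquad
M'=\begin{pmatrix}0&\one^T\\ \one&A'\end{pmatrix},
\]
with the first row and column indexed by $\infty$. We have $\one^T\one=1$, $A\one=A'\one=0$ and $AA'=I+J$. These identities say that $MM'=I$.

Let $\cF$ be the family of sets $S$ for which $M[S\sd\{\infty\}]$ is nonsingular, and define $\cF'$ from $M'$ in the same way. By \S\ref{sec:wick} these are binary even delta-matroids. Jacobi's identity for complementary minors gives $\det M[E\smallsetminus T]=\det M'[T]$ for all $T$, and therefore
\[
E\smallsetminus S\in\cF\iff S\in\cF'.
\]

Every singleton lies in both $\cF$ and $\cF'$. A triple $\{\infty,i,j\}$ lies in $\cF$ if and only if $A_{ij}=1$. A triple $\{i,j,k\}$ avoiding $\infty$ lies in $\cF$ if and only if $A_{ij}+A_{jk}+A_{ik}=1$. Replacing $A$ by $A'$ negates both conditions. So all singletons and their complements belong to $\cF$, and no triple belongs to $\cF$ together with its complement.

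A symmetric exchange applied to $(\{v\},E-v)$ replaces the first set by a singleton or a triple, and the second set by its complement. A triple is impossible. So the only available exchanges use a pair $\{v,v'\}$ and lead to $(\{v'\},E-v')$. Consequently the first set remains a singleton under any sequence of symmetric exchanges, and $(E-v,\{v\})$ is never reached. Furthermore, a second exchange must move $v'$ again, so there is no serial exchange of length two.
\end{proof}

\begin{remark}
We note two features of these examples.
\begin{enumerate}
\item For $m=1$, with $A$ the five-cycle on $\Z/5$, the construction gives $\cF=\cW$.
\item A matroid whose ground set splits into two bases has such a splitting that divides any prescribed subset as evenly as possible \cite{ALRV}. This also fails in type $D$, since every partition of $E$ into two members of $\cW$ has parts of sizes $1$ and $5$.
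\end{enumerate}
\end{remark}

\subsection{The smallest counterexample}

The following result makes no assumption of representability.

\begin{proposition}\label{prop:unique}
Let $X$ and $Y$ be feasible sets of an even delta-matroid $\cF$ with $|X\sd Y|\le6$. If $(X,Y)$ has no complete serial exchange, then $\cF_{X,Y}$ is isomorphic to a twist of $\cW$.
\end{proposition}

\begin{proof}
Put $E=X\sd Y$. The set $E$ is exchangeable, and every element lies in an exchangeable pair. So a complete serial exchange exists when $|E|\le4$, and we must have $|E|=6$.

The complement of an exchangeable set is exchangeable. Two disjoint exchangeable pairs $T$ and $T'$ would thus give the complete serial exchange $T\subset E\smallsetminus T'\subset E$. Hence the exchangeable pairs meet pairwise and cover six elements, so they are the five pairs through some element $c$. Twist $\cF_{X,Y}$ by $\{c\}$. In the resulting delta-matroid, all feasible sets are odd, and the sets that are feasible together with their complements are exactly those of sizes $1$ and $5$. In particular, at most ten triples are feasible.

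Let $a,b,i$ be distinct. Apply the exchange axiom to $\{a\}$ and $E-b$ at the element $i$. It gives $j\notin\{a,b,i\}$ such that $\{a,i,j\}$ is feasible. Since $b$ was arbitrary, the pair $\{a,i\}$ lies in at least two feasible triples. Counting incidences, there are at least $15\cdot2/3=10$ feasible triples.

Equality holds throughout. So every link is a five-cycle, and exactly one of any two complementary triples is feasible. Label one element $\infty$, and label its link cyclically by $\Z/5$. The feasible triples through $\infty$ are then those of $\cP$. Complementation determines the others, and by Lemma \ref{lem:design}(1) they too are those of $\cP$.
\end{proof}

\subsection{The role of the characteristic}

The examples of Theorem B are representable over every field of characteristic two. To exclude all other fields we first treat a purely combinatorial case.

\begin{lemma}\label{lem:complete}
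Let $X$ and $Y$ be feasible sets of an even delta-matroid $\cF$ with $|X\sd Y|\ge4$. If every pair in $X\sd Y$ is exchangeable, then some four-element set is exchangeable.
\end{lemma}

\begin{proof}
Replacing $\cF$ by $\cF_{X,Y}$, we may assume $X=\varnothing$ and $Y=E$. Let $\cA$ be the family of feasible four-element sets, and let $\cB$ be the family of four-element sets with feasible complement. We must show that these families meet. Twisting by $E$ interchanges them and preserves the hypothesis. Both are nonempty, as one sees by applying the exchange axiom to a pair and $E$.

Let $T\in\cA$ and $u\notin T$. For any $t\in T$, the exchange axiom applied to $T$ and $\{t,u\}$ at $u$ gives $s\in T-t$ with $T-s+u\in\cA$. Since $t$ was arbitrary,
\begin{equation}\label{eq:two}
T-s+u\in\cA\quad\text{for at least two elements }s\in T.
\end{equation}
The same holds for $\cB$.

Choose $T\in\cA$ and $T'\in\cB$ with $|T\cap T'|$ as large as possible, and suppose that $T\ne T'$. Pick $u\in T'\smallsetminus T$ and $u'\in T\smallsetminus T'$. By maximality, the elements $s$ in \eqref{eq:two} lie in $T\cap T'$, and the same is true for $T'$ and $u'$. So $|T\cap T'|\ge2$.

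If $T\cap T'=\{s,t\}$, then $T-s+u\in\cA$ and $T'-s+u'\in\cB$ share the three elements $t,u,u'$, contrary to maximality. If $|T\cap T'|=3$, then by \eqref{eq:two} each of $\cA$ and $\cB$ contains at least three of the five four-element subsets of $T\cup T'$. They therefore have a common member, again contrary to maximality.
\end{proof}

\begin{theorem}\label{thm:twostep}
Let $\cF$ be an even delta-matroid representable over a field of characteristic other than two. Then any $X,Y\in\cF$ with $|X\sd Y|\ge4$ have a serial exchange of length two.
\end{theorem}

\begin{proof}
We may assume $X=\varnothing$ and $Y=E=\{1,\dots,n\}$. The case $n=4$ is immediate, so let $n\ge6$. Take a Wick vector $\xi$ with support $\cF$ and put
\[
p(T)=(-1)^{\sum_{i\in T}i}\,\xi_T\,\xi_{E\smallsetminus T}.
\]
Then $p(T)\ne0$ if and only if $T$ is exchangeable. The Wick relation for $R$ and $E\smallsetminus R$ becomes
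\begin{equation}\label{eq:cube}
\sum_{i\in E}p(R\sd\{i\})=0.
\end{equation}

Suppose that there is no serial exchange of length two. Writing $p_{ab}=p(\{a,b\})$, we claim that
\[
p_{ab}+p_{ac}+p_{bc}=0
\]
for every triple $\{a,b,c\}$. This is clear if the triple contains no exchangeable pair. If it contains one, then no four-element set containing the triple is exchangeable, and the claim is \eqref{eq:cube} for $R=\{a,b,c\}$.

Add these equations for $\{a,b,c\}$, $\{a,b,d\}$ and $\{a,c,d\}$, and subtract the one for $\{b,c,d\}$. The result is $2(p_{ab}+p_{ac}+p_{ad})=0$. As $2\ne0$, for distinct $a,b,c,d,e$ we obtain $p_{ab}=-p_{ac}-p_{ad}=p_{ae}$. Hence $p$ is constant on pairs. Some pair is exchangeable, so all are. Lemma \ref{lem:complete} now supplies an exchangeable four-element set, and any pair inside it gives a serial exchange of length two. This is a contradiction.
\end{proof}

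\section{The remainder of the $\Delta$-Dressian}

Clearing the normalization $\xi_{\{v\}}=1$ turns \eqref{eq:eleven} into a quartic on the spinor variety, of the form
\[
2\,\xi_\tau\prod_{v\notin\tau}\xi_{\{v\}}=\sum_{\sigma\in\cN}\pm\,\xi_\sigma\prod_{v\notin\sigma}\xi_{\{v\}},\qquad \tau=\{\infty,0,1\}.
\]
By Theorem \ref{thm:criterion}, its tropicalization cuts out the realizable points in the interior of our cone. We have not examined the other cells of $\DDr(6)$. In particular, we do not know an explicit tropical basis for $n=6$, or whether the bound $17$ in Corollary \ref{cor:dim} is the exact dimension.

On the combinatorial side, Theorem \ref{thm:twostep} shows that the obstruction found here disappears outside characteristic two. It does not produce a complete serial exchange. We leave open whether one always exists for even delta-matroids representable over such fields.

\end{document}
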